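# A short proof of the Chazottes–Redig moment inequality for Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chazottes and Redig bounded the moments of a Lipschitz function of a stationary Markov chain in terms of a moment of order greater than one of the coupling time. We give a self-contained proof in three short steps. The main simplification is to apply the Cauchy–Schwarz inequality to a single pair of coupled paths, before any averaging. The proof uses neither the coupling matrix nor Burkholder's inequality, and it improves the factor $(2p-1)^{2p}$ in the constant to $(2p-1)^p$. Changing one step shows that the first moment of the coupling time suffices.

## 1. The theorem and previous work

Let $(X_i)_{i\in\mathbb Z}$ be a stationary Markov chain on a countable set $E$, with kernel $P$ and stationary law $\nu$. Put $\mathcal F_i=\sigma(X_k:k\le i)$. As in [CR], we assume that $\bigcap_i\mathcal F_i$ is trivial.

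For $y,z\in E$, fix a coupling $(u_j,v_j)_{j\ge0}$ of the chains started at $u_0=y$ and $v_0=z$. It need not be Markovian. Write $\hat{\mathbb E}_{y,z}$ for its expectation and
$$T=\inf\{k\ge0:\ u_j=v_j\text{ for all }j\ge k\}$$
for the coupling time.

For measurable $f:E^{\mathbb Z}\to\mathbb R$, let $\delta_i$ be the supremum of $|f(x)-f(x')|$ over sequences that differ only at coordinate $i$. Write $\|\delta\|^2=\sum_i\delta_i^2$, and let $\|\cdot\|_q$ denote the $L^q(\mathbb P)$ norm. For $\varepsilon>0$, write $\zeta=\zeta(1+\varepsilon)=\sum_{k\ge1}k^{-1-\varepsilon}$. In every bound, the quantities on the right are assumed finite.

**Theorem 1.** *Let $q\ge2$ be real, $\varepsilon>0$ and $f\in L^q(\mathbb P)$. Put*
$$m(x,y)=\sum_zP(x,z)\,\hat{\mathbb E}_{y,z}\big[(T+1)^{1+\varepsilon/2}\big].$$
*Then*
$$\|f-\mathbb Ef\|_q^2\le(q-1)\,\frac{\zeta}{2}\,\|m(X_0,X_1)\|_q^2\,\|\delta\|^2 .$$

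For $q=2p$ this reads
$$\mathbb E(f-\mathbb Ef)^{2p}\le C_p\|\delta\|^{2p},\qquad C_p=(2p-1)^{p}\Big(\frac\zeta2\Big)^p\sum_{x,y}\nu(x)P(x,y)\,m(x,y)^{2p}.$$
Markov's inequality then gives $\mathbb P(|f-\mathbb Ef|\ge t)\le C_p\|\delta\|^{2p}/t^{2p}$.

This is the main theorem of Chazottes and Redig [CR, Theorem 6.1], which has $(2p-1)^{2p}$ in place of $(2p-1)^p$. Numbering and constants quoted from [CR] refer to the arXiv version.

### The known proof

Following [CCKR], the proof in [CR] writes $f-\mathbb Ef$ as a sum of martingale differences $\Delta_i$. It then has four stages.

1. It bounds $\Delta_i$ by a random coupling matrix applied to $\delta$, and uses a weighted Cauchy–Schwarz inequality on each row.
2. It bounds the resulting weighted sum of squared probabilities by introducing two independent couplings and the minimum of their coupling times (Lemma 6.1).
3. It bounds $\mathbb E(\sum_i\Delta_i^2)^p$ using a $p$-fold expansion and the inequalities of Hölder and Young (Lemma 6.2).
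4. It invokes Burkholder's square-function inequality with its sharp constant.

I know of no other proof in this generality. Later work treats different hypotheses. Gaussian bounds are known for uniformly ergodic chains [Pa] and for geometrically ergodic chains [DG, HLMV]. Moment bounds are known for contracting iterated random functions [DF]. Optimal moment bounds for Young towers were obtained in [CG, GM], using operator renewal theory and Burkholder–Rosenthal inequalities.

### What is new

We keep the martingale, the coupling and the weights $k^{1+\varepsilon}$ of [CR], but change the order of operations. Two coupled paths differ only on an interval of length $T$. So it is enough to bound the sum of $\delta$ over an interval, which is a deterministic problem. Averaging that bound produces the required moment of $T$ directly. No squared probabilities appear, so the matrix and stage 2 disappear.

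Stages 3 and 4 are replaced by the computation of one second derivative. This is the known 2-smoothness estimate for $L^q$ (Pinelis [Pi], Rio [Rio]; see [DF] for its use with Lipschitz functionals). We prove it in full.

Section 2 is the entire proof of Theorem 1. It uses only the Cauchy–Schwarz, Hölder and Jensen inequalities, Taylor's formula and martingale convergence. The rest of the paper is supplementary. Section 3 removes $\varepsilon$, which to my knowledge is new. Section 4 derives the companion results of [CR]. Some of those need corrections, which the appendix justifies.

## 2. Proof of Theorem 1

Put
$$F=f-\mathbb Ef,\qquad Y_i=\mathbb E[F\mid\mathcal F_i],\qquad\Delta_i=Y_i-Y_{i-1}.$$

**Step 1: sums over an interval.** For integers $t\ge0$ let $S_i(t)=\delta_i+\dots+\delta_{i+t-1}$. Define $b_i\ge0$ by
$$b_i^2=\sum_{k\ge1}\frac{\delta_{i+k-1}^2}{k^{1+\varepsilon}},\qquad\text{so that}\qquad\sum_ib_i^2=\zeta\,\|\delta\|^2 .$$
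By Cauchy–Schwarz and comparison with $\int_0^{t+1}s^{1+\varepsilon}ds$,
$$S_i(t)^2\le b_i^2\sum_{k=1}^tk^{1+\varepsilon}\le\frac{b_i^2}{2}\,(t+1)^{2+\varepsilon}.\tag{1}$$

**Step 2: averaging over the coupling.** Let $w=(X_k)_{k<i}$. Write $(w,u)$ for the sequence with past $w$ and with $u_j$ at coordinate $i+j$.

By the Markov property, $\mathbb E[f\mid\mathcal F_i]$ is the mean of $f(w,u)$ for a chain $u$ started at $X_i$. Likewise, $\mathbb E[f\mid\mathcal F_{i-1}]$ is the mean of $f(w,v)$ for a chain $v$ started at a point $z$ with law $P(X_{i-1},\cdot)$. Hence, almost surely,
$$\Delta_i=\sum_zP(X_{i-1},z)\,\hat{\mathbb E}_{X_i,z}\big[f(w,u)-f(w,v)\big].\tag{2}$$

Here $T$ is almost surely finite, because $m(X_{i-1},X_i)$ is. The two sequences differ only at coordinates $i,\dots,i+T-1$. Changing these one at a time gives $|f(w,u)-f(w,v)|\le S_i(T)$. So (1) yields
$$|\Delta_i|\le\frac{b_i}{\sqrt2}\,m(X_{i-1},X_i).\tag{3}$$

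**Step 3: summing the increments.** We claim that
$$\|Y_i\|_q^2-\|Y_{i-1}\|_q^2\le(q-1)\|\Delta_i\|_q^2.\tag{4}$$
This is clear if $Y_{i-1}=0$ almost surely. Otherwise put
$$g(s)=\mathbb E|Y_{i-1}+s\Delta_i|^q,\qquad h=g^{2/q}.$$
The function $g$ is $C^2$ by dominated convergence; for $q=2p$ it is a polynomial. Conditional Jensen gives $g(s)\ge g(0)>0$ for all real $s$. Thus $h$ is $C^2$ and $h'(0)=0$. Since $2/q\le1$, the chain rule and Hölder's inequality give
$$h''\le\tfrac2q\,g^{2/q-1}g''=2(q-1)\,g^{2/q-1}\,\mathbb E\big[|Y_{i-1}+s\Delta_i|^{q-2}\Delta_i^2\big]\le2(q-1)\|\Delta_i\|_q^2 .$$
Taylor's formula for $h(1)-h(0)$ proves (4).

By martingale convergence and tail triviality, $Y_i\to F$ as $i\to+\infty$ and $Y_i\to0$ as $i\to-\infty$, both in $L^q$. Summing (4) therefore gives
$$\|F\|_q^2\le(q-1)\sum_i\|\Delta_i\|_q^2.\tag{5}$$
By (3) and stationarity, the last sum is at most $\frac12\|m(X_0,X_1)\|_q^2\sum_ib_i^2$. Since $\sum_ib_i^2=\zeta\|\delta\|^2$, the theorem follows. ∎

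## 3. The first moment suffices

In [CR], the first moment of the coupling time controls the variance, while the higher moment bounds require $\varepsilon>0$. In our proof $\varepsilon$ comes only from Step 1, which can be replaced.

**Theorem 2.** *Let $\tau(x,y)=\sum_zP(x,z)\,\hat{\mathbb E}_{y,z}T$. For real $q\ge2$ and $f\in L^q(\mathbb P)$,*
$$\|f-\mathbb Ef\|_q\le2\sqrt{q-1}\;\|\tau(X_0,X_1)\|_q\,\|\delta\| .$$

The order $\sqrt q$ is optimal, as normalized sums of independent fair bits show.

Define $\delta_i^*=\sup_{t\ge1}S_i(t)/t$. The next lemma is the one-sided Hardy–Littlewood inequality [HL], with F. Riesz's rising-sun proof [Rie]. Maximal functions of Lipschitz constants were used for Young towers in [GM].

**Lemma 3.** $\|\delta^*\|\le2\|\delta\|$.

*Proof.* By monotone convergence we may assume that $\delta$ has finite support. Then $\delta_i^*=O(1/|i|)$. So $\|\delta^*\|<\infty$, and $A=\{i:\delta_i^*>\lambda\}$ is finite for each $\lambda>0$.

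If $A$ is nonempty, take its least element $i$. Take the shortest interval starting at $i$ on which $\delta-\lambda$ has positive sum. Every proper initial segment of this interval has sum at most $0$, so every nonempty final segment has positive sum. Hence the interval lies in $A$.

Repeat with the next element of $A$ to the right of the interval. This partitions $A$ into intervals on which $\delta-\lambda$ has positive sum, so
$$\lambda\,\#A\le\sum_{i\in A}\delta_i.$$
Integrating over $\lambda>0$ gives $\frac12\|\delta^*\|^2\le\sum_i\delta_i\delta_i^*\le\|\delta\|\,\|\delta^*\|$. ∎

*Proof of Theorem 2.* In Step 2, use $S_i(t)\le t\,\delta_i^*$ in place of (1). This gives $|\Delta_i|\le\delta_i^*\,\tau(X_{i-1},X_i)$. Apply (5) and Lemma 3. ∎

## 4. The companion results

We will use another consequence of the first inequality in (1):
$$S_i(t)\le b_i\,t^{1+\varepsilon/2}.\tag{6}$$

### 4.1 General state spaces

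Let $(E,d)$ be a metric space with a measurable family of couplings, and let $\delta_i$ be the Lipschitz constant of $f$ in coordinate $i$. As in [CR], we work with functions satisfying
$$|f(x)-f(x')|\le\sum_i\delta_i\,d(x_i,x_i').$$
This is automatic if $f$ depends on finitely many coordinates or is continuous in the product topology. Following [CR], put
$$\Psi_j(x,y)=\int P(x,dz)\,\hat{\mathbb E}_{y,z}\,d(u_j,v_j),\qquad\alpha_j=\Psi_j-\Psi_{j+1},\qquad M_r=\sum_{j\ge0}(j+1)^r\alpha_j .$$
Norms of these functions are taken at $(X_0,X_1)$.

Theorem 6.2 of [CR] states, without a separate proof, their moment bound with $M_{1+\varepsilon/2}$ in place of $m$. It treats $(\alpha_j)$ as the analogue of the law of $T$, which presupposes that $\Psi_j$ decreases to $0$. The appendix shows that the statement fails if either the convergence or the monotonicity is dropped.

We assume only convergence. Define $M_r^+$ as $M_r$ with $\alpha_j^+=\max(\alpha_j,0)$ in place of $\alpha_j$. In the monotone case $M_r^+=M_r$.

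**Proposition 4.** *Suppose that $\Psi_j(X_0,X_1)\to0$ almost surely. For $q\ge2$ and $f\in L^q(\mathbb P)$,*
$$\|F\|_q^2\le(q-1)\,\min\big\{\zeta\,\|M^+_{1+\varepsilon/2}\|_q^2,\ 4\|M_1^+\|_q^2\big\}\,\|\delta\|^2 .$$

*Proof.* Identity (2) holds with an integral in place of the sum. Also $\Psi_j\le\sum_{k\ge j}\alpha_k^+$. Evaluating at $(X_{i-1},X_i)$, we get
$$|\Delta_i|\le\sum_{j\ge0}\Psi_j\,\delta_{i+j}\le\sum_{k\ge0}\alpha_k^+S_i(k+1)\le\min\big\{b_iM^+_{1+\varepsilon/2},\ \delta_i^*M_1^+\big\}.\tag{7}$$
Apply (5) and Lemma 3. ∎

For $q=2p$ with $p\ge2$ we have $2p-1\le(2p-1)^2/2$. So Proposition 4 gives the constant of [CR, Theorem 6.2].

For $p=1$, use the variance argument of [CR, Theorem 5.1], which needs no simplification. By (5), the first inequality in (7), stationarity and the triangle inequality in $\ell^2$,
$$\operatorname{Var}f\le\mathbb E\sum_i\Big(\sum_j\Psi_j(X_0,X_1)\,\delta_{i+j}\Big)^2\le\Big\|\sum_j\Psi_j\Big\|_2^2\,\|\delta\|^2 .$$
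Since $\sum_j\Psi_j\le M^+_{1+\varepsilon/2}$, this gives their constant for $p=1$ whenever $\zeta\ge2$. For $\zeta<2$ that constant is too small (Example A).

### 4.2 The Gaussian bound

Return to countable $E$, with at least two points, and let $f$ be integrable. Hoeffding's lemma [Ho] states that a centered variable $Z$ with values in an interval of length $\ell$ satisfies $\mathbb Ee^Z\le e^{\ell^2/8}$.

By the coupling argument of Step 2, given $\mathcal F_{i-1}$, the values of $\Delta_i$ lie in an interval of length
$$\ell_i=\sup_{y\ne z}\hat{\mathbb E}_{y,z}S_i(T).$$
Successive conditioning and Fatou's lemma give $\log\mathbb Ee^F\le\frac18\sum_i\ell_i^2$. Put $K=\sup_{y,z}\hat{\mathbb E}_{y,z}T^{1+\varepsilon}$. By (6), $\ell_i\le b_iK$, so
$$\log\mathbb Ee^F\le\tfrac18\,\zeta K^2\|\delta\|^2 .\tag{8}$$
In the setting of Proposition 4, inequality (7) gives in the same way
$$\log\mathbb Ee^F\le\tfrac12\,\zeta\,\|M^+_{1+\varepsilon}\|_\infty^2\,\|\delta\|^2 .\tag{9}$$

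These are the two assertions of [CR, Theorem 7.1], except that the numerical factor printed there is $1/16$. Example A shows that $1/8$ and $1/2$ are the best factors valid for all $\varepsilon$.

**Remark.** We can also recover the printed factor in (8) for exactly those $\varepsilon$ for which it is true, namely when $\zeta\ge2$. Let $\theta=\sup_{y\ne z}\hat{\mathbb E}_{y,z}T$. For $t\ge1$ we have $S_i(t)\le\delta_i+(t-1)\delta^*_{i+1}$. Hence $\ell_i\le\delta_i+(\theta-1)\delta_{i+1}^*$, and Lemma 3 gives
$$\log\mathbb Ee^F\le\tfrac18(2\theta-1)^2\|\delta\|^2 .$$
To get $(2\theta-1)^2\le\zeta K^2/2$, it suffices that $\zeta\,t^{2\varepsilon}\ge2(2-1/t)^2$ for all integers $t\ge1$. We use $\zeta\ge1/\varepsilon+1/2$, and $a^\varepsilon/\varepsilon\ge e\log a$ for $a>1$.

- For $t=1$, the inequality is the assumption $\zeta\ge2$.
- For $t=2$, the left side is at least $7/2+\log4$ if $\varepsilon\le1/3$, and at least $e\log4+4^{1/3}/2$ otherwise. Both numbers exceed $9/2$.
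- For $t\ge3$, it follows from $e\log t\ge(2-1/t)^2$. Check $t=3,4$ directly, and note that $e\log5>4$.

## Appendix: why the companion statements need correcting

Neither example affects Theorem 6.1 of [CR].

**Example A.** Let the $X_i$ be independent fair bits, with the discrete metric, and let $f=\lambda x_0$. Then
$$\|\delta\|^2=\lambda^2,\qquad\operatorname{Var}f=\lambda^2/4,\qquad\log\mathbb Ee^F=\lambda^2/8+O(\lambda^4).$$
Couple so that $u_j=v_j$ for $j\ge1$. Then $K=1$ and $M_r=M_r^+=1/2$.

Both the case $p=1$ of [CR, Theorem 6.2] and the factor $1/16$ in (8) now force $\zeta\ge2$. Letting $\varepsilon\to\infty$, so that $\zeta\to1$, shows that the factors in (8) and (9) cannot be lowered.

With the independent coupling instead, $\Psi_j=1/2$ for all $j$, and $M_r=0$. So the hypothesis $\Psi_j\to0$ cannot be dropped.

**Example B.** Without monotonicity, $M_r^+$ cannot be replaced by $M_r$, whatever the numerical constant.

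Fix a large integer $L$ and put $\eta=L^{-1/3}$. Let $a_n$ be Bernoulli$(1/L)$ variables and $\sigma_n$ fair signs, all independent. Define
$$X_n=(a_k,\sigma_k)_{n-L\le k\le n},\qquad G(X_n)=a_{n-L}\prod_{k=n-L+1}^n(1+\eta\sigma_k).$$
Use the metric $d(x,y)=|G(x)-G(y)|+\mathbf 1_{x\ne y}$ and the function $f=G(X_0)$. Then $\|\delta\|\le1$. Put $H=(1+6\eta^2+\eta^4)^{L/4}$, which grows faster than any power of $L$. We have
$$\|F\|_4\ge L^{-1/4}H-1/L .$$

Couple two copies by feeding them the same new symbols. At $(X_0,X_1)$ we have $\Psi_j=0$ for $j>L$, $\Psi_L\le2$, and
$$\Psi_j\le1+\eta\,a_{j+1-L}\prod_{k=j+2-L}^{0}(1+\eta\sigma_k)\qquad(0\le j<L).$$
Each product has $L^4$ norm at most $H$, and a Binomial$(L,1/L)$ variable has fourth moment at most $15$. Conditioning on the $a_k$ and using Minkowski's inequality gives
$$\Big\|\sum_j\Psi_j\Big\|_4\le L+2+2\eta H.$$
For $r\ge1$, summation by parts gives
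$$0\le M_r=\sum_{j=0}^L\big((j+1)^r-j^r\big)\Psi_j\le r(L+1)^{r-1}\sum_j\Psi_j .$$
Hence $\|M_{1+\varepsilon/2}\|_4=O(L^{\varepsilon/2-1/3}H)$. For every fixed $\varepsilon<1/6$, the ratio $\|F\|_4/\|M_{1+\varepsilon/2}\|_4$ tends to infinity with $L$.
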